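# Coefficients of anticanonical divisors on canonical Fano threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *canonical weak Fano threefold* is a normal complex projective threefold $X$ with canonical singularities such that $-K_X$ is nef and big. It is *Fano* if $-K_X$ is ample. Unless stated otherwise, we assume nothing about its Picard number, Gorenstein index or $\mathbb Q$-factoriality.

For a prime divisor $G$ on $X$ or over $X$, let $A(G)$ be its log discrepancy and put
$$w_G=\sup\{\operatorname{mult}_G D \mid 0\le D\sim_{\mathbb Q}-K_X\}.$$
We call $G$ *crepant* if $A(G)=1$. In particular, every prime divisor on $X$ is crepant. The invariant $\alpha(X)=\inf_G A(G)/w_G$ is bounded away from zero by a theorem of Birkar [3]. For toric varieties the optimal bound is known.

**(1.1) Theorem** ([1, Theorem 1.1], see also [2]). *If $X$ is a toric canonical Fano threefold, then $\alpha(X)\ge 1/42$.*

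On a toric variety the infimum is attained by a divisor on $X$. So (1.1) says that the coefficients of effective anticanonical $\mathbb Q$-divisors are at most $42$. Ambro [1] predicted that his bound holds without the toric assumption.

For arbitrary canonical Fano threefolds, Birkar [4, Lemma 2.3] bounded the coefficients by $840^2$ times a bound for $-K_X^3$. Jiang and Liu [7] proved, with the help of a computer, that the Fano index is at most $66$. By the reduction in Section 6 below, this bounds the coefficients by $66$. Their index bound cannot be improved, since $\mathbb P(5,6,22,33)$ attains it. We prove the sharp bound for the coefficients.

**(1.2) Theorem.** *Let $X$ be a canonical weak Fano threefold. Then $w_G\le 42$ for every crepant divisor $G$. In particular, all coefficients of an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_X$ are at most $42$.*

*If $w_G=42$, then there is a birational contraction from a terminalization of $X$ to $\mathbb P(1,6,14,21)$ that takes $G$ to the coordinate divisor of degree $1$.*

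The space $\mathbb P(1,6,14,21)$ is canonical and has $-K=\mathcal O(42)$, so the bound is attained. The same example shows that both parts of the next statement are sharp.

**(1.3) Corollary.**

(i) *Let $X$ be a canonical weak Fano threefold with $-K_X\sim_{\mathbb Q}qA$, where $A$ is a Weil divisor. If $q>42$, then $|A|=\emptyset$.*

(ii) *Let $X$ be any projective threefold with canonical singularities, and let $B$ be an effective nef and big $\mathbb Q$-Cartier Weil divisor. Then $K_X+42B$ is pseudo-effective.*

Ambro's full prediction is $w_G\le 42A(G)$ for all $G$. Theorem (1.2) settles the case $A(G)=1$. We do not treat divisors with $A(G)>1$, so the inequality $\alpha(X)\ge 1/42$ itself is not proved here.

The proof goes as follows. The minimal model program reduces the problem to a threefold $Y$ of Picard number one with $-K_Y\equiv\tau B$, where $B$ is prime (Section 6). We study the difference $\chi(Z)-\chi(K+Z)$ for Weil divisors $Z$. It was used for torsion divisors in [12, Proposition 4.3] and for Weil divisors on canonical threefolds in [7].

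In Section 3 we compute this difference on local anticanonical surfaces, following Reid's approach to terminal points [14]. The answer has the form of Riemann–Roch on a K3 surface with Du Val points, except that some multiplicities in the basket may be negative. In Section 4 we show that only four baskets are possible when $-K_Y\cdot B^2$ is small. In Section 5 these baskets, together with the inequality of Jiang, Liu and Liu [8], produce two independent functions with poles of small order along $B$. Their common level curves bound $\tau$. We use neither a computer nor the index bound of [7].

## 2. Preliminaries

We work over $\mathbb C$. Weil divisors have integer coefficients.

**(2.1) Canonical threefolds.** Let $V$ be a projective threefold with canonical singularities. Outside a finite set, $V$ is locally analytically smooth or the product of a Du Val singularity with a disc [13, Corollary 1.14]. There are finitely many exceptional crepant divisors, and any set of them can be extracted on a $\mathbb Q$-factorial model [5, Corollary 1.4.3].

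For a $\mathbb Q$-Cartier Weil divisor $Z$, the sheaf $\mathcal O_V(Z)$ is Cohen–Macaulay. If $S\subset V$ is a normal $\mathbb Q$-Cartier surface that is Cartier outside a finite set, there is an exact sequence [10, 5.25, 5.26]
$$0\to\mathcal O_V(Z-S)\to\mathcal O_V(Z)\to\mathcal O_S(Z|_S)\to 0.\tag{2.1.1}$$
We put
$$\Phi(Z)=\chi(V,Z)-\chi(V,K_V+Z).$$

**(2.2) Baskets.** A *slope* is a rational number $\theta\in(0,\frac12]$. Its denominator is denoted by $m_\theta$. For $s\in\mathbb Z$ put
$$\psi_\theta(s)=m_\theta\{s\theta\}(1-\{s\theta\}).$$
A *basket* is a finite formal sum $\mathbf b=\sum\mathbf b(\theta)[\theta]$ with rational coefficients. We write $\psi_{\mathbf b}=\sum\mathbf b(\theta)\psi_\theta$ and call $|\mathbf b|=\psi_{\mathbf b}(1)$ the *mass* of $\mathbf b$. The mass is linear in $\mathbf b$. If $i/m$ is in lowest terms, then $[i/m]$ has mass $i(m-i)/m\ge\frac12$.

**(2.2.1) Lemma** (cf. [6]). *The functions $\psi_\theta$ are linearly independent.*

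*Proof.* With $\zeta=e^{2\pi\sqrt{-1}/m}$ we have
$$\psi_{i/m}(s)=\frac{m^2-1}{6m}-\frac1{2m}\sum_{k=1}^{m-1}\frac{\zeta^{kis}}{\sin^2(\pi k/m)}.$$
Suppose there is a non-trivial relation. Let $m$ be the largest denominator in it. Among the slopes with this denominator, let $i/m$ have the coefficient of largest absolute value.

Consider the coefficient of the character $s\mapsto\zeta^{is}$. Only slopes $i'/m$ contribute, with weights $\sin^{-2}(\pi k/m)$, where $ki'\equiv i \bmod m$. These $k$ are distinct up to sign. Since
$$\sum_{k=1}^{m-1}\sin^{-2}(\pi k/m)=\frac{m^2-1}{3}<4\sin^{-2}(\pi/m),$$
the weight for $k=1$ exceeds the sum of the others. This is a contradiction. ∎

**(2.3) Riemann–Roch on surfaces** [14, §9]. Let $F$ be a projective surface with Du Val singularities and let $Z$ be a Weil divisor. Then
$$\chi(F,Z)=\chi(\mathcal O_F)+\tfrac12Z\cdot(Z-K_F)-\tfrac12\sum_{x\in F}c_x(Z).\tag{2.3.1}$$
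The number $c_x(Z)$ depends only on the class of $Z$ in the local class group, and it is positive unless this class is zero. Moreover, $c_x(sZ)=\psi_{\mathbf b_x}(s)$ for all $s$, where $\mathbf b_x=0$ for the zero class and otherwise $\mathbf b_x$ is given by the table.

| singularity | class of $Z$ | $\mathbf b_x$ |
|---|---|---|
| $A_{N-1}$ | $\pm j\in\mathbb Z/N$, $0<j\le N/2$ | $\gcd(j,N)\,[j/N]$ |
| $D_n$ | vector | $2[\frac12]$ |
| $D_n$, $n$ even | spinor | $\frac n2[\frac12]$ |
| $D_n$, $n$ odd | spinor | $[\frac14]+\frac{n-3}2[\frac12]$ |
| $E_6$ | non-zero | $2[\frac13]$ |
| $E_7$ | non-zero | $3[\frac12]$ |

Local classes are characters of the local fundamental group. For $D_n$, the *vector* class is the character whose kernel is cyclic of index two, and the other two non-zero classes are the *spinor* classes. For $D_4$, any non-zero class may serve as the vector class.

**(2.4) Riemann–Roch on terminal threefolds** [14, §10]. Let $W$ be a projective terminal threefold with $\chi(\mathcal O_W)=1$. Let $Q$ run over the cyclic quotient points obtained by deforming its singularities, and let $r_Q$ be their indices. Subtracting Reid's formulas for $Z$ and $K_W+Z$, as in [12] and [7], gives
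$$\Phi(Z)=2-\tfrac12K_W\cdot Z^2-\sum_Q\frac{j_Q(r_Q-j_Q)}{2r_Q}.\tag{2.4.1}$$
Here $0\le j_Q<r_Q$, and $j_Q=0$ at points where $Z$ is Cartier.

**(2.5) The Kawamata–Miyaoka inequality.** Let $Y$ be a $\mathbb Q$-factorial canonical Fano threefold with $\rho(Y)=1$. For a curve $C\subset\operatorname{Sing}Y$, let $e_C-1$ be the rank of its transversal Du Val type, and let $g_C$ be the order of the corresponding finite group. Put
$$\beta(Y)=\sum_Q\Bigl(r_Q-\frac1{r_Q}\Bigr)+\sum_C\Bigl(e_C-\frac1{g_C}\Bigr)(-K_Y\cdot C),$$
where the points $Q$ are taken on a terminalization of $Y$.

By [8, Theorem 4.6] and [14, (10.3)], the orbifold second Chern class satisfies $-K_Y\cdot\hat c_2(Y)=24-\beta(Y)$. By [8, Theorem 1.2], we have $-K_Y^3<-4K_Y\cdot\hat c_2(Y)$. Hence
$$-K_Y^3<4\bigl(24-\beta(Y)\bigr).\tag{2.5.1}$$
If $\mathbf b$ is the basket of any class on the transversal singularity of $C$, then inspection of the table gives
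$$e_C-\frac1{g_C}\ \ge\ \sum_\theta\mathbf b(\theta)\Bigl(m_\theta-\frac1{m_\theta}\Bigr).\tag{2.5.2}$$

## 3. Local anticanonical surfaces

**(3.1) Assumptions.** In Sections 3 and 4, $V$ is a projective $\mathbb Q$-factorial canonical threefold with $\chi(\mathcal O_V)=1$. The letter $P$ denotes a non-Gorenstein point of $V$, of index $r_P$. The letter $C$ denotes an irreducible curve in $\operatorname{Sing}V$. We assume that

- no crepant divisor over $V$ has a point as its centre;
- $\ell_C:=-K_V\cdot C>0$ for all $C$.

**(3.2) Lemma.** *A general linear combination of generators of the stalk $\mathcal O_V(-K_V)_P$ defines a surface with a Du Val singularity at $P$.*

*Proof.* It suffices to find one anticanonical divisor $S$ on the germ such that $(V,S)$ is plt. Indeed, on a log resolution a general member has the smallest multiplicity along every exceptional divisor, so it also gives a plt pair. It is then normal and log terminal with trivial canonical class, hence Du Val.

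Put $r=r_P$ and let $(\tilde V,0)\to(V,P)$ be the index one cover. The group $\mu_r$ acts freely outside $0$. By the ramification formula, a crepant divisor centred at $0$ would give one centred at $P$. So $\tilde V$ is a cDV singularity, possibly non-isolated [10, Theorem 5.34]. Étale locally, $\tilde V=\{\varphi=0\}\subset\mathbb C^4$, where the action is linear and $\varphi$ is semi-invariant.

Anticanonical divisors on $V$ correspond to semi-invariant functions of a fixed character. Choose a finite-dimensional space $\mathcal W$ of polynomials that generates all such functions on $\mathbb C^4$ over the invariants. For general $\sigma\in\mathcal W$, the surface $\{\varphi=\sigma=0\}$ is an isolated complete intersection singularity. By finite determinacy there is an $N$, uniform on a dense open subset of $\mathcal W$, such that adding terms of order $\ge N$ to $\varphi$ does not change this germ up to isomorphism.

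Let $\gamma$ be a general semi-invariant of order $\ge N$ with the same character as $\varphi$. Since the action on $\tilde V\setminus 0$ is free, such semi-invariants have no common zero there. Hence $\{\varphi=\gamma=0\}$ is smooth outside $0$. By Bertini's theorem, for general small $\epsilon$ the hypersurface
$$\tilde V_\epsilon=\{\varphi+\epsilon\gamma=0\}$$
is an isolated cDV singularity, so it is terminal. The action on it is again free outside $0$.

The quotient $V_\epsilon=\tilde V_\epsilon/\mu_r$ is a small deformation of $V$, so it is canonical [9]. Its index one cover is $\tilde V_\epsilon$. This cover is unramified along divisors of integral discrepancy. An exceptional crepant divisor over $V_\epsilon$ would therefore give one over $\tilde V_\epsilon$. Thus $V_\epsilon$ is terminal.

By [14, (6.4.B)], the germ $V_\epsilon$ has a Du Val anticanonical divisor. By the first paragraph, $\{\varphi+\epsilon\gamma=\sigma=0\}$ is Du Val or smooth for general $\sigma\in\mathcal W$. The same then holds for $\{\varphi=\sigma=0\}$. By inversion of adjunction, its image $S$ gives a plt pair $(V,S)$. ∎

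**(3.3)** Let $H$ be a very ample divisor such that $\mathcal O_V(H-K_V)$ is globally generated. Take general members $S\in|H-K_V|$ and $T\in|H|$. Both have Du Val singularities. The singular points of $T$ are transversal intersections with the curves $C$. Those of $S$ are such intersections together with the points $P$.

Let $\tilde S_P$ be the preimage of $S$ in the index one cover at $P$. Let $\mu_{P,C}\in\mathbb Z_{\ge0}$ be its local intersection number with the preimage of $C$. Then $(S\cdot C)_P=\mu_{P,C}/r_P$. Put
$$n_C=\ell_C-\sum_P\frac{\mu_{P,C}}{r_P}.$$
This is the number of transversal intersections of $C$ with $S$ minus the number with $T$. So $n_C$ is an integer, possibly negative.

For a Weil divisor $Z$ on $V$, let $c_P(Z)$, $\tilde c_P(Z)$ and $c_C(Z)$ be the contributions (2.3) of $Z$ on $(S,P)$, on $\tilde S_P$, and on a general transversal slice of $C$.

**(3.3.1) Proposition.** *We have*
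$$\Phi(Z)=2+\tfrac12\bigl(-K_V\cdot Z^2-c(Z)\bigr),\qquad c(Z):=\sum_Pc_P(Z)+\sum_Cn_Cc_C(Z).$$

*Proof.* By (2.1.1), $\Phi(Z)=\chi(S,Z+H)-\chi(T,Z+H)$. We have $K_S=H|_S$ and $K_T=(K_V+H)|_T$. So the difference of the two quadratic terms in (2.3.1) is
$$\tfrac12(Z+H)\cdot\bigl(Z\cdot(H-K_V)-(Z-K_V)\cdot H\bigr)=\tfrac12K_V\cdot(H^2-Z^2).$$
The difference of the local terms is $-\frac12c(Z)$. Subtract the same formula for $Z=0$ and use $\Phi(0)=2$. ∎

**(3.3.2) Lemma.** *For every $P$ we have $\tilde c_P(Z)=\sum_C\mu_{P,C}\,c_C(Z)$.*

*Proof.* Let $r$ be the Gorenstein index of $V$. Let $V'\to V$ be the cyclic cover of degree $r$ defined by a general member of $|r(H-K_V)|$. Then $V'$ is a projective canonical threefold. Its germ at a point $P'$ over $P$ is the index one cover of $(V,P)$. Let $Z'$ be the pull-back of $Z$, and let $\sigma$ be an equation of $\tilde S_P$ at $P'$.

Fix $N\gg0$ and a sufficiently ample linear system on $V'$. Let $T_1$ be a general member. Let $T_0$ be general among the members whose equation at $P'$ agrees with $\sigma$ to order $N$.

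By finite determinacy, the germs $(T_0,P')$ and $\tilde S_P$ lie in one equisingular family. So $Z'$ has the same contribution on both. They also have the same local intersection numbers with the singular curves. Away from $P'$, the surface $T_0$ is singular only where it meets these curves transversally at general points.

By (2.1.1), the number $\chi(T_i,Z')-\chi(\mathcal O_{T_i})$ does not depend on $i$. Neither does the quadratic term of (2.3.1). Hence the sums of the local contributions on $T_0$ and $T_1$ are equal. Compared with $T_1$, the surface $T_0$ has the extra point $P'$, and it has $\mu_{P,C}$ fewer transversal points over each $C$. The lemma follows. ∎

**(3.4) The basket of a divisor.** Fix $Z$. Let $\mathbf b_P$, $\tilde{\mathbf b}_P$ and $\mathbf b_C$ be the baskets corresponding to $c_P$, $\tilde c_P$ and $c_C$. Put
$$\mathbf b=\sum_P\mathbf b_P+\sum_Cn_C\mathbf b_C,\qquad \mathbf u_P=\mathbf b_P-\frac1{r_P}\tilde{\mathbf b}_P,\qquad \boldsymbol\lambda=\sum_C\ell_C\mathbf b_C.$$
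The basket $\mathbf b$ has integer coefficients, and $c(sZ)=\psi_{\mathbf b}(s)$. The coefficients of $\boldsymbol\lambda$ are non-negative.

Applying (3.3.2) to all multiples of $Z$ and using (2.2.1), we get $\tilde{\mathbf b}_P=\sum_C\mu_{P,C}\mathbf b_C$. Therefore
$$\mathbf b=\sum_P\mathbf u_P+\boldsymbol\lambda,\tag{3.4.1}$$
and, since all $\ell_C$ are positive,
$$\tilde{\mathbf b}_P(\theta)>0\ \text{ for some }P\quad\Longrightarrow\quad\boldsymbol\lambda(\theta)>0.\tag{3.4.2}$$

If $\mathbf b_P=0$, then $\mathbf u_P=0$. Otherwise let $\theta_P$ be the smallest slope occurring in $\mathbf b_P$.

**(3.5) Lemma.** *Suppose $\mathbf b_P\ne0$ and put $r=r_P$. Then $\mathbf u_P(\theta_P)\ge1$, $|\mathbf u_P|\ge\frac12$, and one of the following holds.*

(i) *The coefficients of $\mathbf u_P$ are non-negative integers.*

(ii) *The basket $\mathbf u_P$ is a positive multiple of $[\theta_P]$, and $|\mathbf u_P|\ge1$.*

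(iii) *We have $\mathbf u_P=k[\theta_P]-\frac gr[\theta]$, where $\theta\ne\theta_P$ and $k,g$ are positive integers. Moreover, either $|\mathbf u_P|\ge2g(1-\frac1r)$, or*
$$\mathbf u_P=g\Bigl(\Bigl[\frac1{mr}\Bigr]-\frac1r\Bigl[\frac1m\Bigr]\Bigr),\qquad|\mathbf u_P|=g\Bigl(1-\frac1r\Bigr)\tag{3.5.1}$$
*for some $m\ge2$.*

*Proof.* The cover $\tilde S_P\to(S,P)$ is defined by a local class $\kappa$ of order $r$. If the class of $Z$ is a multiple of $\kappa$, then $\tilde{\mathbf b}_P=0$ and (i) holds. Assume it is not. This excludes the types $E_6$ and $E_7$, and forces $r=2$ in type $D_n$.

Suppose $(S,P)$ has type $D_n$. If $\kappa$ is the vector class, then $Z$ is a spinor class, the cover has type $A_{2n-5}$, and $\tilde{\mathbf b}_P=(n-2)[\frac12]$. For even $n$ we get $\mathbf u_P=[\frac12]$. For odd $n$ we get $\mathbf u_P=[\frac14]-\frac12[\frac12]$, which has the form (3.5.1).

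If $\kappa$ is a spinor class, then $n$ is even and we may assume $n\ge6$. The cover has type $D_{n/2+1}$, and $Z$ pulls back to the vector class. So $\mathbf u_P$ is $[\frac12]$ or $(\frac n2-1)[\frac12]$.

Now suppose $(S,P)$ has type $A_{N-1}$. Write $N=rn$, so that the cover has type $A_{n-1}$. Let $Z$ have class $\pm j$, with $0<j\le N/2$ and $n\nmid j$. Put $k=\gcd(j,N)$ and $g=\gcd(j,n)\le n/2$. Let $\theta$ be the distance from $j/n$ to $\mathbb Z$. Then
$$\mathbf u_P=k\Bigl[\frac jN\Bigr]-\frac gr[\theta],\qquad|\mathbf u_P|=\frac{j(N-j)}N-\frac nr\Bigl\{\frac jn\Bigr\}\Bigl(1-\Bigl\{\frac jn\Bigr\}\Bigr).$$
As a function of real $j$, the last expression is the linear interpolation of $j(N-j)/N$ between the multiples of $n$. Hence
$$|\mathbf u_P|\ge\min(j,n)\Bigl(1-\frac1r\Bigr).$$
If $j=g$, we get (3.5.1) with $m=n/j$. Otherwise $\min(j,n)\ge2g$. Then (iii) holds if $\theta\ne j/N$. If $\theta=j/N$, comparing denominators gives $k=rg$, and (ii) holds with coefficient $g(r-\frac1r)\ge\frac32$. ∎

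## 4. Baskets of small mass

We keep the notation of Section 3. In case (3.5)(iii) we say that $P$ has *deficit* $g/r_P$ at $\theta$. Let $\delta(\theta)$ be the sum of all deficits at $\theta$. Note that $|\mathbf b|\ge0$ by (3.4.1) and (3.5).

**(4.1) Proposition.** *The mass $|\mathbf b|$ does not lie in $(0,\frac12)$. If $2<|\mathbf b|<2+\frac1{18}$, then $\mathbf b$ is one of the following baskets.*

| case | $\mathbf b$ | mass |
|---|---|---|
| I | $[\frac12]+[\frac13]+[\frac17]$ | $2+\frac1{42}$ |
| II | $[\frac25]+[\frac16]$ | $2+\frac1{30}$ |
| III | $[\frac12]+[\frac13]+[\frac18]$ | $2+\frac1{24}$ |
| IV | $[\frac12]+[\frac14]+[\frac15]$ | $2+\frac1{20}$ |

We first exclude large deficits.

**(4.2) Lemma.** *If $\delta(\theta)>1$ for some $\theta$, then $\frac74\le|\mathbf b|<2$ or $|\mathbf b|\ge\frac{13}6$.*

*Proof.* Put $\delta=\delta(\theta)$, and let $I$ be the set of points with a deficit at $\theta$. For $P\in I$, let $g_P$ be the integer $g$ of (3.5)(iii). Put $M_P=g_P$ if (3.5.1) holds, and $M_P=2g_P$ otherwise. Then
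$$\sum_{P\in I}|\mathbf u_P|\ge\sum_{P\in I}M_P\Bigl(1-\frac1{r_P}\Bigr).$$
Since $\delta>1$ and all $r_P\ge2$, the sum $M=\sum_IM_P$ is at least $3$.

Suppose $M\ge4$. The displayed sum is at least $\frac{13}6$, unless $M=4$ and $r_P=2$ for all $P\in I$. In that case it is at least $2$. If some $P\notin I$ has $\mathbf u_P\ne0$, then $|\mathbf b|\ge\frac52$. If not, integrality of $\mathbf b(\theta)$ and (3.4.2) give $\boldsymbol\lambda(\theta)\ge\frac12$, so $|\mathbf b|\ge\frac94$.

Suppose $M=3$. Then (3.5.1) holds for all $P\in I$, and $\theta=1/m$. We have $1<\delta\le\frac32$ and $\sum_I|\mathbf u_P|=3-\delta$. If there is a point of type (3.5)(ii), then $|\mathbf b|\ge\frac52$.

Otherwise $\mathbf u_P(\theta)$ is an integer for all $P\notin I$. Thus $\boldsymbol\lambda(\theta)\equiv\delta\bmod\mathbb Z$, and so $\boldsymbol\lambda(\theta)\ge\delta-1$. The basket
$$\mathbf b_0=\sum_{P\in I}\mathbf u_P+(\delta-1)[\theta]$$
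is integral, and
$$|\mathbf b_0|=3-\delta+(\delta-1)\Bigl(1-\frac1m\Bigr)=2-\frac{\delta-1}m\in\bigl[\tfrac74,2\bigr).$$
The difference $\mathbf b-\mathbf b_0$ is integral. It is the sum of a non-negative basket and the $\mathbf u_P$ with $P\notin I$. So it is zero or has mass at least $\frac12$. ∎

*Proof of Proposition* (4.1). By (4.2) we may assume that $\delta(\theta)\le1$ for all $\theta$. By (3.4.2),
$$\boldsymbol\lambda(\theta)-\delta(\theta)>-1\quad\text{for all }\theta.\tag{4.2.1}$$
Hence the integers $\mathbf b(\theta)$ are non-negative. So $|\mathbf b|$ is a sum of terms $i(m-i)/m\ge\frac12$, which proves the first assertion. Assume now that $2<|\mathbf b|<2+\frac1{18}$.

Suppose all terms have $i=1$. Two terms give less than $2$. Four or more give exactly $2$ or at least $\frac{13}6$. For three terms we need
$$0<1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}<\frac1{18}.$$
The solutions are $(2,3,7)$, $(2,3,8)$ and $(2,4,5)$.

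A term with $i\ge2$ equals $\frac65$ (slope $\frac25$), equals $\frac{10}7$ (slope $\frac27$), or is at least $\frac{14}9$. If it exceeds $2$, it is at least $\frac{21}{10}$. Together with two further terms it gives at least $\frac{11}5$. So there is exactly one further term. We have
$$\tfrac{14}9+\tfrac12=2+\tfrac1{18},\qquad\tfrac{10}7+\tfrac12<2,\qquad\tfrac{10}7+\tfrac23=2+\tfrac2{21},$$
$$\tfrac65+\tfrac45=2,\qquad\tfrac65+\tfrac67=2+\tfrac2{35}>2+\tfrac1{18}.$$
Only $\frac65+\frac56$ remains. ∎

**(4.3) Lemma.** *In cases* I *and* II *the following hold.*

(a) *If $\mathbf b_P\ne0$, then $\theta_P$ occurs in $\mathbf b$, $\mathbf b_P=[\theta_P]$, and $(S,P)$ has type $A_{m-1}$ with $m=m_{\theta_P}$. Distinct points have distinct slopes $\theta_P$.*

(b) *If $\theta$ occurs in $\mathbf b$ and is not one of the $\theta_P$, then $\boldsymbol\lambda(\theta)=1$.*

*Proof.* By (4.2.1), we have $\mathbf b(\theta_P)>\mathbf u_P(\theta_P)-1\ge0$. So $\theta_P$ occurs in $\mathbf b$, and $\mathbf u_P(\theta_P)<2$. In particular $\theta_P\neq\frac14$, so $\mathbf b_P$ is a multiple of $[\theta_P]$.

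Suppose $P$ has a deficit. By the proof of (3.5), it has type $A_{N-1}$ with $k=1$ and $N=rn$, where $r,n\ge2$. So $m_{\theta_P}=N$ is composite. We are then in case II with $N=6$, and the deficit is at $\frac12$ or $\frac13$. Neither slope occurs in $\mathbf b$.

Thus for every $\theta$ occurring in $\mathbf b$, all terms of
$$1=\sum_P\mathbf u_P(\theta)+\boldsymbol\lambda(\theta)$$
are non-negative. This gives (b). If $\theta=\theta_P$, then $\mathbf u_P(\theta)=1$ and all other terms vanish. By (3.4.2), $\tilde{\mathbf b}_P(\theta)=0$, so $\mathbf b_P=[\theta]$. The table in (2.3) now gives (a). ∎

## 5. Case $\rho=1$

**(5.1) Proposition.** *Let $Y$ be a $\mathbb Q$-factorial canonical Fano threefold with $\rho(Y)=1$. Let $B$ be a prime divisor with $-K_Y\equiv\tau B$ and $\tau\ge42$. Then $\tau=42$, $Y\simeq\mathbb P(1,6,14,21)$, and $B$ is the coordinate divisor of degree $1$.*

The proof occupies this section. Put $d=-K_Y\cdot B^2$ and $h(s)=h^0(Y,sB)$. Since $-K_Y^3=\tau^2d$, inequality (2.5.1) gives
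$$0<d<\frac{96}{42^2}<\frac1{18},\qquad\beta(Y)<24-441\,d.\tag{5.1.1}$$
By Kawamata–Viehweg vanishing, $h(s)=\Phi(sB)$ for $0<s<\tau$.

**(5.2) A partial terminalization.** Extract, one at a time, all crepant divisors whose centre on $Y$ is a point. We obtain a crepant morphism $f\colon V\to Y$ with $V$ $\mathbb Q$-factorial. It is an isomorphism over the complement of a finite set.

A singular curve of $V$ is the centre of a crepant divisor, so it cannot be contracted by $f$. Hence $V$ satisfies (3.1), and its singular curves correspond to those of $Y$.

We use the Weil pull-back of [7, §4]. Let $g$ be one of the extractions, with exceptional divisor $E$. Then $-E$ is $g$-ample, so $\lfloor g^*D\rfloor$ is $g$-nef for any Weil divisor $D$. By relative Kawamata–Viehweg vanishing,
$$Rg_*\mathcal O(\lfloor g^*D\rfloor)=\mathcal O(D).$$
Since $g$ is crepant, this operation commutes with adding the canonical divisor. So it preserves $\Phi$.

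Applying it successively to $sB$, we get a Weil divisor $Z_s$ on $V$. It differs from $f^*(sB)$ by a $\mathbb Q$-divisor that is contracted to points. Hence $-K_V\cdot Z_s^2=ds^2$, and (3.3.1) gives
$$h(s)=2+\tfrac12\bigl(ds^2-c(Z_s)\bigr),\qquad0<s<\tau.\tag{5.2.1}$$

Put $Z=Z_1$ and let $\mathbf b$ be its basket. Then $|\mathbf b|=d+4-2h(1)$. Since $h(1)\ge1$ and $|\mathbf b|\ge0$, the mass is $d$ or $d+2$. By (4.1) and (5.1.1), it is $d+2$, and we are in one of the cases I–IV.

The divisor $Z_s$ need not equal $sZ$. The next lemma shows that the difference does not affect (5.2.1).

**(5.3) Lemma.** *We have $c(Z_s)=\psi_{\mathbf b}(s)$ for all $s$.*

*Proof.* Put $E=Z_s-sZ$. This divisor is contracted to points. Hence $K_V\cdot E\cdot D=0$ for all divisors $D$, and the support of $E$ contains no singular curve. By (3.3.1),
$$c(E)=\sum_Pc_P(E)$$
is a non-negative even integer. If it is zero, then $E$ has zero class on every germ $(S,P)$, and the lemma follows. Assume that $c(E)\ge2$.

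Let $W\to V$ be a terminalization. Its exceptional divisors dominate singular curves, so $E$ pulls back to a Weil divisor on $W$. By relative vanishing, the pull-back has the same $\Phi$. Thus (2.4.1) gives
$$\sum_Q\frac{j_Q(r_Q-j_Q)}{r_Q}=c(E)\ge2.$$
Each term is at most $\frac14r_Q\le\frac13(r_Q-\frac1{r_Q})$. So the points $Q$ with $j_Q\ne0$ contribute at least $6$ to $\beta(Y)$.

On the other hand, (5.1.1) says that $\beta(Y)$ is less than
$$\tfrac{27}2,\qquad\tfrac{93}{10},\qquad\tfrac{45}8,\qquad\tfrac{39}{20}$$
in cases I, II, III and IV respectively. This excludes cases III and IV.

In cases I and II, apply (4.3). At a point with $\mathbf b_P\ne0$, the class group of $(S,P)$ is $\mathbb Z/m_P$, where $m_P=m_{\theta_P}$. The class $j_P$ of $Z$ is a generator, and the numbers $m_P$ are pairwise coprime. Let $\epsilon_P$ be the class of $E$. On $A_{m-1}$, the contribution of the class $j$ is congruent to $j-j^2/m$ modulo $2$. Therefore
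$$\Phi(Z+E)-\Phi(Z)-\Phi(E)\equiv\sum_{\mathbf b_P\ne0}\frac{j_P\epsilon_P}{m_P}\pmod{\mathbb Z}.$$
The left side is an integer, so all these $\epsilon_P$ vanish.

Let $\theta$ be a slope of $\mathbf b$ with prime denominator $m$. If $\theta=\theta_P$, then $r_P=m$ and $\tilde S_P$ is smooth. So $P$ is a terminal cyclic quotient point of index $m$, and $E$ is Cartier there. This point contributes a further $m-\frac1m$ to $\beta(Y)$. If $\theta$ is not one of the $\theta_P$, then $\boldsymbol\lambda(\theta)=1$. By (2.5.2), the singular curves contribute at least $m-\frac1m$ for each such slope.

Hence $\beta(Y)\ge6+\frac32+\frac83+\frac{48}7>\frac{27}2$ in case I, and $\beta(Y)\ge6+\frac{24}5>\frac{93}{10}$ in case II. Both are contradictions. ∎

**(5.4) Functions with small poles.** We now have
$$h(s)=2+\tfrac12\bigl(ds^2-\psi_{\mathbf b}(s)\bigr),\qquad 0<s<42.$$
Substitution gives the following values.

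| case | $a$ | $h(a-1),\ h(a)$ | $b$ | $h(b-1),\ h(b)$ |
|---|---|---|---|---|
| I | 6 | 1, 2 | 14 | 3, 4 |
| II | 5 | 1, 2 | 12 | 3, 4 |
| III | 6 | 1, 2 | 8 | 2, 3 |
| IV | 4 | 1, 2 | 10 | 3, 4 |

In case I we also have $h(20)=6$ and $h(21)=7$.

Put $U=Y\setminus B$. There are regular functions $x,y$ on $U$ with poles of exact orders $a,b$ along $B$. No non-constant regular function on $U$ has a pole of order less than $a$.

**(5.4.1) Claim.** *The functions $x$ and $y$ are algebraically independent.*

*Proof.* Suppose not. A resolution of $Y$ has irregularity zero, so $\mathbb C(x,y)=\mathbb C(t)$. Choose $t$ to have a pole along $B$, say of order $k$. Then $k$ divides $a$ and $b$, and $x$ has a pole at $t=\infty$.

So $x$ has a pole along every polar divisor of $t$. This means that $t$ is regular on $U$. Hence $k=a$, which is impossible because $a\nmid b$. ∎

The next lemma is a form of the bound for rank one subsheaves of the tangent sheaf in [11] and [8, Proposition 3.6]. We give a direct proof.

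**(5.5) Lemma.** *Let $\xi$ be an equation of $B$ at its generic point. Suppose that $\xi^k\,dx\wedge dy$ has at most a logarithmic pole there, where $k+1<\tau$. Then $\tau\le2(k+1)$. Moreover, the closure of every component of a general fibre of $(x,y)\colon U\to\mathbb A^2$ has anticanonical degree at least $2$.*

*Proof.* Take a resolution $\pi\colon W\to Y$ on which $(x,y)$ defines a morphism to $\mathbb P^1\times\mathbb P^1$. Let $\Gamma$ be a component of a general fibre. It is a smooth curve with $K_W\cdot\Gamma=2g(\Gamma)-2$, and $\nu:=\pi^*B\cdot\Gamma>0$. Write
$$K_W=\pi^*K_Y+\sum a_FF,\qquad\pi^*B=B_W+\sum b_FF,$$
where $F$ runs over the exceptional divisors and $a_F\ge0$. The curve $\Gamma$ misses $B_W$. It also misses every $F$ whose centre meets $U$, since that centre has dimension at most one.

Let $F$ meet $\Gamma$. Then $b_F>0$, and $F$ dominates $\mathbb P^1\times\mathbb P^1$. Let $t$ be an equation of a Cartier multiple of $B$ near the generic point of $\pi(F)$. Consider the form
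$$\eta=dx\wedge dy\wedge\frac{dt}t.$$
On this neighbourhood in $Y$, it has no pole other than one of order at most $k+1$ along $B$. Hence $\operatorname{ord}_F\eta\ge a_F-(k+1)b_F$.

Along $F$, the form $\eta$ has a simple pole, because its residue is a non-zero multiple of $(dx\wedge dy)|_F$. Therefore $a_F+1\le(k+1)b_F$. Summing over $F$ gives
$$\tau\nu=2-2g(\Gamma)+\sum a_F\,F\cdot\Gamma\ \le\ 2-2g(\Gamma)-\sum F\cdot\Gamma+(k+1)\nu.$$
Here $\sum F\cdot\Gamma\ge1$, as $\nu>0$. Since $\tau>k+1$, we get $g(\Gamma)=0$ and $(\tau-k-1)\nu\le1$. The equality on the left gives $\tau\nu\ge2$. Hence $\tau-k-1\le\tau/2$. ∎

**(5.6) Proof of Proposition (5.1).** Lemma (5.5) applies with $k=a+b$. It gives $\tau\le42,\ 36,\ 30,\ 30$ in cases I–IV respectively. So we are in case I, with
$$\tau=42,\qquad d=\frac1{42},\qquad B^3=\frac1{1764}.$$
By (5.4), there is a regular function $z$ on $U$ with a pole of exact order $21$. We claim that $x,y,z$ are algebraically independent.

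First, $x^7/y^3$ is not constant on $B$. Otherwise $y'=x^7-cy^3$ would have a pole of order at most $41$ for some $c\ne0$. Since $dx\wedge dy'=-3cy^2\,dx\wedge dy$, Lemma (5.5) would apply with $k=6+41-28=19$ and give $\tau\le40$.

It follows that the pole order of a polynomial in $x,y$ is its degree for the weights $6,14$. So every non-zero element of $\mathbb C(x,y)$ has even order along $B$, and $z\notin\mathbb C(x,y)$.

Next, general level surfaces $M_1\in|6B|$ of $x$ and $M_2\in|14B|$ of $y$ have no common component, and
$$-K_Y\cdot M_1\cdot M_2=84d=2.$$
By (5.5), a general fibre of $(x,y)$ is irreducible. Thus $\mathbb C(x,y)$ is algebraically closed in $\mathbb C(Y)$, which proves the claim.

The sections $1,x,y,z$ of $B,6B,14B,21B$ therefore define a dominant map
$$\phi\colon Y\dashrightarrow\mathbb P(1,6,14,21).$$
Take $n$ sufficiently divisible. On the normalized graph of $\phi$, let $L$ and $M$ be the pull-backs of $nB$ and $\mathcal O(n)$. Then $L\sim M+F$, where $F\ge0$ is the fixed divisor. We have
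$$(1-\deg\phi)\frac{n^3}{1764}=L^3-M^3=F\cdot(L^2+L\cdot M+M^2).$$
The divisors $L$ and $M$ are nef, and $L+M$ is ample. So the right side is positive unless $F=0$. Hence $F=0$ and $\deg\phi=1$. Thus $\phi$ is a finite birational morphism, so it is an isomorphism. It takes $B$ to the coordinate divisor of degree $1$. ∎

## 6. Proof of the main theorem

**(6.1) Lemma.** *Let $Y$ be a projective $\mathbb Q$-factorial canonical threefold, and let $Y\to T$ be an extremal contraction of fibre type. Let $B$ be a prime divisor, ample over $T$, with $-K_Y\equiv_T\tau B$ and $\tau\ge42$. Then $T$ is a point, and the conclusion of* (5.1) *holds.*

*Proof.* Suppose $\dim T>0$, and let $F$ be a general fibre. Then $-K_F\equiv\tau B|_F$, where $B|_F$ is a non-zero effective Weil divisor. If $F\simeq\mathbb P^1$, then $\tau\le2$. If $F$ is a del Pezzo surface with Du Val singularities, then
$$\tau\le\tau\,(-K_F\cdot B|_F)=K_F^2\le9.$$
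So $T$ is a point and (5.1) applies. ∎

**(6.2) Proof of Theorem (1.2).** Replace $X$ by a $\mathbb Q$-factorial terminalization. Then $G$ is a divisor on $X$, and $w_G$ is unchanged. Assume that $w_G\ge42$. The divisor $-K_X-w_GG$ is pseudo-effective. Choose a rational $t>w_G$ such that $-K_X-tG$ is not.

Since $X$ is a Mori dream space [5, Corollary 1.3.2], we can run the $(-K_X-tG)$-MMP. It gives a birational contraction $X\dashrightarrow Y$ and a contraction $Y\to T$ of fibre type. The extremal ray $R$ of the latter satisfies
$$(-K_Y-tG_Y)\cdot R<0.$$
The ray is spanned by a movable curve, so $(-K_Y-w_GG_Y)\cdot R\ge0$. Hence $G_Y\cdot R>0$. In particular $G$ is not contracted, and
$$-K_Y\equiv_T\tau G_Y\quad\text{with }\tau\ge w_G.$$

We check that $Y$ is canonical. For $m$ large and divisible, let $\Delta$ be $\frac1m$ times a general member of the free system $|-mK_X|$. The pair $(X,\Delta)$ is canonical, and no component of $\Delta$ is contracted on $Y$. Since $K_X+\Delta\sim_{\mathbb Q}0$, the discrepancies of any divisor $E$ exceptional over $Y$ satisfy
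$$a(E,Y)\ge a(E,Y,\Delta_Y)=a(E,X,\Delta)\ge0.$$

By (6.1), $\tau=42$, and $(Y,G_Y)$ is $\mathbb P(1,6,14,21)$ with its coordinate divisor of degree $1$. Hence $w_G=42$, and both assertions follow. ∎

**(6.3) Proof of Corollary (1.3).** Part (i) follows from (1.2) applied to $qD$, where $D\in|A|$.

For (ii), we may pass to a small $\mathbb Q$-factorialization. Suppose $K_X+42B$ is not pseudo-effective. Then neither is $K_X+42B+H$ for a sufficiently small ample $\mathbb Q$-divisor $H$. Choose a general $\Delta\sim_{\mathbb Q}42B+H$ with irreducible support such that $(X,\Delta)$ is canonical and klt.

By [5, Corollary 1.3.3], a $(K_X+\Delta)$-MMP ends with a Mori fibre space $Y\to T$. The support of $\Delta$ is big, so it is not contracted. Thus $Y$ is canonical.

The divisors $B_Y$ and $H_Y$ are big, hence ample over $T$. Therefore $-K_Y\equiv_T\tau B_Y$ with $\tau>42$. Every component of $B_Y$ is nef over $T$, and some component $B'$ is ample over $T$. Then $-K_Y\equiv_T\tau'B'$ with $\tau'\ge\tau>42$, contrary to (6.1). ∎
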